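\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Foliations Without Poisson Structures:\\ a Short Proof by Splicing Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bertelson constructed submersions with open, connected, mutually diffeomorphic
fibers that carry a fiberwise nondegenerate $2$-form but no fiberwise symplectic
form. We reprove this by splicing the forms on two nearby fibers. The argument
uses only the Poincar\'e lemma and Stokes' theorem, and it determines exactly
when her construction admits a fiberwise symplectic form.
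\end{abstract}

\section*{Introduction}

To give a regular Poisson structure is to give a foliation together with a
leafwise symplectic form. Gromov \cite{G} proved that an open manifold with a
nondegenerate $2$-form also has a symplectic form. Bertelson \cite{B} showed that
the analogous statement fails for foliations with open leaves. Positive results
are available if the foliation is open in a stronger sense \cite{B-hp}, or if the
ambient manifold is open and the foliation may be deformed \cite{FF}.

The main example of \cite{B} starts from a closed almost symplectic manifold $F$
with $\dim F\geq4$ and $H^2(F;\R)=0$. Two curves are deleted from
$F\times(-1,1)$, and what remains is foliated by twice-punctured copies of $F$.
The proof that this foliation $\F$ has no leafwise symplectic form comes in two
parts. The first shows that the tangential cohomology $H^2(\F)$ vanishes
\cite[Lemmas 2.6 and 2.7]{B}. It combines a foliated Mayer--Vietoris sequence, a
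lemma of \cite{GLSW} on families of primitives, and a study of the places where
two punctures merge. The second part compares signs of boundary integrals on
either side of the central leaf, for two nested spheres
\cite[Proposition 2.8]{B}.

Both parts are avoided here. We prove that {\em $\F$ has a leafwise symplectic
form if and only if $F$ has a symplectic form}, whatever the cohomology of $F$.
The leaves just above the central one have no puncture inside a certain ball,
and those just below have none outside it. On a spherical shell around the ball
their symplectic forms are almost equal, so a cutoff function joins them into a
symplectic form on all of $F$.

The closest earlier argument is Bertelson's ``fourth variation''
\cite[Proposition 2.9 and Remark 2.10]{B}, and the idea of looking for a
nonsymplectic manifold that nearly follows the leaves is hers. She observes that
a closed $2$-form extending a leafwise symplectic form is symplectic on
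hypersurfaces almost tangent to the foliation, and she states that this applies
to all her examples. That argument requires a closed extension, which in
\cite{B} comes from the computation of $H^2(\F)$. Our point is that primitives
are needed only on the shell, where the foliation is a product, so that the
punctures never have to be examined. Interpolating between primitives is itself
a standard device.

We know of no later proof for the main example. The survey \cite{CF} reproduces
the first example of \cite{B} and notes that $H^2(\F)=0$ in all of them.
Obstructions derived from Stokes' theorem on accumulating plaques are developed
further in \cite{GT}.

Section 1 contains the one lemma that we need. Section 2.1 treats the main
example. Section 2.2, on which nothing else depends, applies the same splice to
the remaining examples of \cite{B}.

\section{Preliminaries}

\subsection{Terminology}

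A {\em leafwise symplectic form} on a foliated manifold $(M,\F)$ is a smooth
section of $\Lambda^2T^*\F$ that is closed and nondegenerate on every leaf. It is
{\em exact} if it is the leafwise differential of a smooth section of $T^*\F$. A
family of forms $\omega_t$, with $t$ in an open subset of $\R^q$, is {\em smooth}
if it is jointly smooth in the point and in $t$. The operator $d$ is always
applied with $t$ held fixed.

By Stokes' theorem, a symplectic form $\Omega$ on a closed manifold of dimension
$2n>0$ is not exact: otherwise the volume form $\Omega^n$ would be exact too.

\subsection{Primitives on a shell}

The following fact is standard (compare \cite{GLSW}). We include the usual
two-chart proof.

\begin{lem}\label{prim}
Let $m\geq4$. For every smooth family $\omega_t$ of closed $2$-forms on
$\R^m-\{0\}$ there is a smooth family $\alpha_t$ of $1$-forms with
$d\alpha_t=\omega_t$.
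\end{lem}

\begin{proof}
Fix a vector $e\neq0$, and cover $\R^m-\{0\}$ by the two open sets
$V_\pm=\R^m-\{\mp re: r\geq0\}$. Since $V_\pm$ is star-shaped about $\pm e$, the
integral formula of the Poincar\'e lemma gives a smooth family $\alpha_t^\pm$ of
primitives on $V_\pm$. The set $V_+\cap V_-$ is the complement of a line, so it
is connected and simply connected because $m\geq4$. Integration along paths from
a fixed base point therefore gives a smooth family of functions $h_t$ on
$V_+\cap V_-$ with $dh_t=\alpha_t^+-\alpha_t^-$. Take a partition of unity
$\rho_\pm$ on $\R^m-\{0\}$ subordinate to $V_\pm$, and set
$$
\alpha_t=\alpha_t^+-d(\rho_-h_t)\ \text{ on }V_+,\qquad
\alpha_t=\alpha_t^-+d(\rho_+h_t)\ \text{ on }V_-,
$$
the products being extended by zero. The two expressions agree on $V_+\cap V_-$.
\end{proof}

\section{Examples}

\subsection{The main example}

We recall the construction of \cite[Section 2.4]{B}. Let $F$ be a closed manifold
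of dimension $2n\geq4$, let $U_1,U_2\subset F$ be disjoint smoothly embedded
closed balls, and let $\gamma_i:(-1,1)\to U_i$ be injective paths. Put
$$
C=\{(\gamma_1(\pm t),t): -1<t\leq0\}\ \cup\ \{(\gamma_2(\pm t),t): 0\leq t<1\}.
$$
This set is closed in $F\times(-1,1)$. Let $M$ be its complement, and let $\F$ be
the foliation defined by the submersion $M\to(-1,1)$. We regard the fiber $F_t$
over $t$ as an open subset of $F$. It is the complement of two points, and
\begin{equation}\label{fibers}
\begin{gathered}
F_t\supset F-(U_1\cup U_2)\quad\text{for all }t,\\
F_t\supset F-U_2\quad\text{and}\quad F_{-t}\supset F-U_1\quad\text{for }t>0.
\end{gathered}
\end{equation}

\begin{thm}\label{main}
The foliated manifold $(M,\F)$ has a leafwise symplectic form if and only if $F$
has a symplectic form.
\end{thm}

\begin{proof}
A symplectic form on $F$ pulls back to a leafwise symplectic form on $M$.
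Conversely, suppose that a leafwise symplectic form is given, and let $\omega_t$
be its restriction to $F_t$.

Using a collar, identify an open neighborhood of $U_1$ in $F-U_2$ with $\R^{2n}$
in such a way that $U_1=\{|x|\leq1\}$. The shell $A=\{x\in\R^{2n}:|x|>1\}$ is
diffeomorphic to $\R^{2n}-\{0\}$ and lies in every $F_t$. By Lemma~\ref{prim},
$\omega_t|_A=d\alpha_t$ for a smooth family $\alpha_t$. Choose a smooth function
$\chi$ on $A$ that equals $1$ for $|x|\leq2$ and $0$ for $|x|\geq3$. For $0<t<1$,
define
\begin{equation}\label{splice}
\Omega_t=
\begin{cases}
\omega_t & \text{on }\{|x|<2\},\\
d\bigl(\chi\,\alpha_t+(1-\chi)\,\alpha_{-t}\bigr) & \text{on }A,\\
\omega_{-t} & \text{on }F-\{|x|\leq3\}.
\end{cases}
\end{equation}
Each line makes sense by (\ref{fibers}), and the lines agree on overlaps. Thus
$\Omega_t$ is a closed $2$-form on the whole of $F$. It is nondegenerate outside
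the compact set $K=\{2\leq|x|\leq3\}$. As $t\to0$, the middle line converges
uniformly on $K$ to the nondegenerate form $d\alpha_0=\omega_0$. Hence $\Omega_t$
is symplectic for small $t>0$.
\end{proof}

\begin{cor}[Bertelson \cite{B}]
Suppose that $F$ is connected, has a nondegenerate $2$-form, and satisfies
$H^2(F;\R)=0$; for instance, $F=S^1\times S^3$. Then the leaves of $\F$ are the
fibers $F_t$, and they are open and mutually diffeomorphic. The foliation has a
leafwise nondegenerate $2$-form but no leafwise symplectic form.
\end{cor}

\begin{proof}
Each $F_t$ is the complement of two points in $F$, hence connected and
noncompact. Any pair of distinct points of $F$ is carried to any other by a
diffeomorphism, so the fibers are diffeomorphic. A nondegenerate $2$-form on $F$
pulls back to a leafwise nondegenerate one. Finally, every closed $2$-form on $F$
is exact, so $F$ is not symplectic and Theorem~\ref{main} applies.
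\end{proof}

Connectedness of $F$ serves only to describe the leaves. Each leaf, taken by
itself, has a symplectic form by Gromov's theorem.

\begin{rmk}
Theorem~\ref{main} also gives examples with $H^2(\F)\neq0$. The connected sum $F$
of three copies of $\mathbb CP^2$ has a nondegenerate $2$-form, but by Taubes
\cite{T} it has no symplectic form. The conclusions of the corollary therefore
hold for this $F$. Here $H^2(F;\R)=\R^3$ injects into the cohomology of every
leaf, and hence into $H^2(\F)$.
\end{rmk}

\subsection{A variation}

The other examples in \cite{B} are products $(N,\G)\times S^3$. In each of them
$N$ is a torus or a punctured torus, and $\G$ is the orbit foliation of a nowhere
zero vector field $X$ with an orbit that is not a closed subset of $N$. As noted
there, $\beta\wedge\lambda+d\lambda$ is leafwise nondegenerate when $\beta(X)=1$
and $\lambda$ is a contact form on $S^3$. To exclude leafwise symplectic forms,
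we splice a leaf to itself.

\begin{prop}[{cf.\ \cite[Proposition 2.3]{B}}]
Let $\G$ be the orbit foliation of a nowhere zero vector field on a manifold $N$,
and suppose that some orbit $O$ is not a closed subset of $N$.
\begin{enumerate}
\item[a)] If $P$ is a closed manifold of odd dimension, then $(N,\G)\times P$ has
no exact leafwise symplectic form.
\item[b)] If $P=S^{2n-1}$ with $n\geq2$, then it has no leafwise symplectic form
at all.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\omega$ is such a form. Take a chart $(r,y)\in\R\times\R^q$
centered at a point of $\overline O-O$, in which the plaques are the lines
$\R\times\{y\}$ and the flow increases $r$. Restricting $\omega$ gives a smooth
family $\omega_y$ of symplectic forms on $\R\times P$. It has a smooth family of
primitives $\alpha_y$: in case a) restrict a global leafwise primitive $\alpha$,
and in case b) use Lemma~\ref{prim}.

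Let $\chi(r)$ be a smooth function that equals $0$ for $r\leq-1$ and $1$ for
$r\geq1$. The form
$$
\Omega=d\bigl(\chi\,\alpha_y+(1-\chi)\,\alpha_z\bigr)
$$
on $\R\times P$ equals $\omega_z$ for $r\leq-1$ and $\omega_y$ for $r\geq1$. It
converges uniformly to $\omega_0$ on $[-1,1]\times P$ as $y,z\to0$, so it is
symplectic for small $y$ and $z$.

The orbit $O$ is not periodic, and it contains plaques with arbitrarily small
nonzero parameter. We may therefore take $y\neq z$ to be parameters of two
plaques of $O$, with $y$ visited first. Take the arc of $O$ from $(1,y)$ to
$(-1,z)$, and close it into a circle by attaching a copy of $[-1,1]$, with $-1$
at $(-1,z)$ and $1$ at $(1,y)$. Use $r$ as the smooth coordinate at both
junctions. Then $\omega$ over the arc and $\Omega$ over $[-1,1]$ define a
symplectic form on the closed manifold $S^1\times P$. In case a) this form is
exact because the primitives $\alpha$ and $\chi\alpha_y+(1-\chi)\alpha_z$ fit
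together. In case b) it is exact because $H^2(S^1\times S^{2n-1};\R)=0$. Both
cases contradict Stokes' theorem.
\end{proof}

\end{document}
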